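\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\U}{{\mathcal U}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\pagestyle{plain}

\title{The limit shape of Plancherel-Hecke measure, Wishart matrices
and the union of two discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of [Thomas-Yong '11] on the limit shape of a random
Young diagram under \emph{Plancherel-Hecke measure}, in all regimes, and we
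identify the critical curve that they left undetermined. For words of length
$n$ in $q$ letters, the boundary is the set of $(x,y)$ such that two discs of
areas $\pi(q-x)$ and $\pi(q-y)$, with centers $\sqrt{n/q}$ apart, cover area
$\pi q$. The error is $O(\log n)$, uniformly in $q$. For $q\sim k\sqrt n$ the
curve is straight exactly when $k\leq 1/\sqrt2$. We also prove their
conjecture on the standard deviation of the longest strictly increasing
subsequence, and a central limit theorem for the curved part of the boundary.
The proofs use a distributional version of the theorem of [Greene '74] for
Hecke insertion. It implies that each box appears at a time distributed as an
eigenvalue of a complex Wishart matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Overview}
Write $W_{n,q}$ for the set of words $w=w_1\cdots w_n$ with letters in
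$\{1,\ldots,q\}$. The {\tt Hecke} algorithm of \cite{BKSTY} attaches to $w$ a
Young diagram ${\tt Heckeshape}(w)$ inside the staircase
$\delta_q=(q,q-1,\ldots,1)$. Thomas and Yong \cite{TY} proved that its first
row and first column have lengths ${\tt LIS}(w)$ and ${\tt LDS}(w)$, the
lengths of the longest strictly increasing and strictly decreasing
subsequences. For uniform $w$, its law is the {\bf Plancherel-Hecke measure}
\[\mu_{n,q}(\lambda)=q^{-n}d^{\lambda}(q)e^{\lambda}(n).\]
Here $d^\lambda(q)$ counts the {\bf increasing tableaux} of shape $\lambda$
(rows and columns strictly increase) with entries at most $q$, and
$e^\lambda(n)$ counts the standard set-valued tableaux of shape $\lambda$ with
$n$ labels.

The main conjecture of that paper \cite[Conjecture~1.6]{TY} predicts the limit
shape when $q=\Theta(n^\alpha)$. It should be a straight line for
$\alpha<\frac12$, and the \emph{Plancherel curve} of \cite{LS,VK} for
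$\alpha>\frac12$. For $q\sim k\sqrt n$ it should be a line if $k$ is below a
threshold, guessed to be $1$, and some symmetric curve otherwise. Finding that
curve is \cite[Problem~1.7]{TY}. Thomas and Yong proved the conjecture for
$\alpha<\frac13$ and, with Zeitouni, found the leading term of
$E({\tt LIS})$.

We prove the conjecture and solve the problem. Both follow from one estimate
that is valid for all $n$ and $q$. The threshold turns out to be $1/\sqrt2$.
For $1/\sqrt2<k<1$ there is an intermediate phase, in which the boundary
consists of two exact staircases joined by a curved arc.

Throughout, the box $(i,j)$ lies in row $i$ and column $j$. The letters $C$
and $c$ denote positive absolute constants, which may change from line to
line.

\subsection{All rows of the Hecke shape}
Let $I_i(w)$ be the largest size of a union of $i$ strictly increasing
subsequences of $w$, with $I_0=0$. Let $w|_b$ be the subword formed by the
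letters at most $b$. Define
\begin{equation}\label{eqn:cutshape}
{\tt Cutshape}(w)_i:=I_i(w|_{q+1-i})-I_{i-1}(w|_{q+1-i}),\qquad 1\leq i\leq q.
\end{equation}
The case $i=1$ is ${\tt LIS}(w)$. Thomas and Yong observed that the obvious
analogues of Greene's theorem \cite{Greene} fail for {\tt Hecke}. The
following analogue holds in distribution.

\begin{Theorem}\label{thm:greene}
Let $w$ be uniform in $W_{n,q}$. Then ${\tt Cutshape}(w)$ has law $\mu_{n,q}$.
Moreover, the sequences
\[\big({\tt Cutshape}(w_1\cdots w_m)\big)_{m\leq n}\mbox{ \ \ and \ \ }
\big({\tt Heckeshape}(w_1\cdots w_m)\big)_{m\leq n}\]
have the same law.
\end{Theorem}

\begin{Example}\label{exa:cut}
Take $q=3$ and $w=2\,1\,3\,1\,2\,3$. Then $w|_2=2\,1\,1\,2$ and $w|_1=1\,1$,
so ${\tt Cutshape}(w)=(3,\ 3-2,\ 2-2)=(3,1)$. However,
${\tt Heckeshape}(w)=(3,2)$. So the two maps do not agree word by word.
\end{Example}

Now let each letter arrive according to an independent Poisson process of
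rate $1$. Let $\lambda(t)$ be the Hecke shape of the word received by time
$t$. Let $X$ be an $a\times b$ matrix of independent standard complex
Gaussians, normalized by $E|X_{11}|^2=1$. Denote by
$\xi^{a,b}_1<\xi^{a,b}_2<\cdots$ the $\min(a,b)$ nonzero eigenvalues of the
{\bf Wishart matrix} $XX^*$.

\begin{Theorem}\label{thm:wishart}
For every box $(i,j)$ of $\delta_q$ and every $t>0$,
\[Prob\big((i,j)\in\lambda(t)\big)=
Prob\left(\xi^{\,q+1-i,\ q+1-j}_{\min(i,j)}\leq t\right).\]
\end{Theorem}

\subsection{The limit shape}
Consider two discs of radii $\sqrt a$ and $\sqrt b$ whose centers are at
distance $s$. Let $\pi\,\U_s(a,b)$ be the area of their union, and set
\[\Phi_{n,q}(x,y):=\U_{\sqrt{n/q}}(q-x,\,q-y)-q,\qquad 0\leq x,y\leq q.\]
For an integer $u$ with $|u|<q$, let $h_{n,q}(u)$ be the solution $y$ of
$\Phi_{n,q}(y+|u|,y)=0$. It exists and is unique, by Lemma~\ref{lemma:discs}.
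Put $h_{n,q}(u)=0$ for $|u|\geq q$. Finally, let $h_\lambda(u)$ be the number
of boxes of $\lambda$ on the diagonal $j-i=u$. Our main result is:

\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $n\geq2$, $q\geq1$ and
$r\geq C\log n$, a random $\lambda$ with law $\mu_{n,q}$ satisfies
\[Prob\left(\max_{u\in{\mathbb Z}}|h_\lambda(u)-h_{n,q}(u)|>r\right)\leq
\left(\frac{C\log n}{r}\right)^{r/2}.\]
\end{Theorem}

After rescaling by $2\sqrt n$, the curve $\Phi_{n,q}=0$ depends only on
$k=q/\sqrt n$. For $0<k<\infty$, let $\Lambda_k$ be the set of $(x,y)$ with
$0<x,y\leq k/2$ and
\begin{equation}\label{eqn:curve}
\U_1(k^2-2kx,\ k^2-2ky)=k^2.
\end{equation}
Let $\Lambda_\infty$ be the {\bf Plancherel curve}
\[x=y+\cos\theta,\qquad y=\tfrac1\pi(\sin\theta-\theta\cos\theta),
\qquad 0<\theta<\pi.\]
As in \cite{TY}, put $\beta(k)=k/2$ for $k\leq1$, and $\beta(k)=1-1/(2k)$ for
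$1\leq k\leq\infty$. By Lemma~\ref{lemma:curve}, $\Lambda_k$ is the graph of a
decreasing bijection of $(0,\beta(k))$. We use the same symbol for this
function, and extend it continuously to $[0,\infty)$ by
$\Lambda_k(0)=\beta(k)$ and $\Lambda_k(x)=0$ for $x\geq\beta(k)$. Let
$f_\lambda(x)$ be the length of column $\lfloor x\rfloor+1$ of $\lambda$.

\begin{Theorem}\label{thm:conj}
Let $\lambda$ have law $\mu_{n,q}$, and let $n\to\infty$.
\begin{itemize}
\item[(I)] If $q/\sqrt n\to k\in(0,\infty]$, then
\[\sup_{x\geq0}\left|\frac{f_\lambda(2\sqrt n\,x)}{2\sqrt n}-\Lambda_k(x)\right|
\to0\mbox{ \ in probability.}\]
\item[(II)] If $\limsup q/\sqrt n<1/\sqrt2$, then
$Prob(\lambda=\delta_q)\to1$.
\item[(III)] The curve $\Lambda_k$ is symmetric in $x$ and $y$, with
intercepts $\beta(k)$. For $k\leq1/\sqrt2$ it is the segment $x+y=k/2$. For
$1/\sqrt2<k<1$ it agrees with that segment precisely where
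\[|x-y|\geq\frac{\sqrt{2k^2-1}}{2k}.\]
For $1\leq k<\infty$ it lies strictly below the line $x+y=k/2$ in the open
quadrant, and it is not a rescaling of the Plancherel curve.
\end{itemize}
\end{Theorem}

This establishes \cite[Conjecture~1.6]{TY}. The range $\alpha<\frac12$ is
covered by (II), the range $\alpha>\frac12$ by (I) with $k=\infty$, and
$\alpha=\frac12$ by (I) and (III). In the last case the line of the conjecture
is understood to be scaled so that its intercepts are $\beta(k)$, as the
conjecture requires. Equation (\ref{eqn:curve}) answers
\cite[Problem~1.7]{TY}.

\subsection{Fluctuations}
On the interior of the straight parts of $\Lambda_k$, the diagram is an exact
staircase with high probability:

\begin{Theorem}\label{thm:frozen}
Let $1\leq i\leq q$, and suppose that $t=n/q$ exceeds
$t_i:=(\sqrt i+\sqrt{q+1-i})^2$. Then under $\mu_{n,q}$,
\[Prob(\lambda_i\neq q+1-i)\leq48\exp\left(-\frac{(t-t_i)^2}{4t}\right).\]
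\end{Theorem}

On the curved part, the fluctuations are Gaussian:

\begin{Theorem}\label{thm:clt}
Suppose $q/\sqrt n\to k\in(1/\sqrt2,\infty)$. Let $(x,y)\in\Lambda_k$ with
$x,y>0$ and $x+y<k/2$. The two circles in (\ref{eqn:curve}) then cross. Let
$\omega$ be the angle at a crossing point between the segments joining it to
the centers. If $u/(2\sqrt n)\to x-y$, then
\[\frac{2(\pi+\omega)}{\sqrt{\log n}}\big(h_\lambda(u)-h_{n,q}(u)\big)\]
converges in distribution to a standard Gaussian.
\end{Theorem}

For the first row, put $\ell=2\sqrt n\,\beta(q/\sqrt n)$. That is, $\ell=q$ if
$q\leq\sqrt n$, and $\ell=2\sqrt n-n/q$ otherwise.

\begin{Theorem}\label{thm:lis}
For all $n,q\geq1$ and $\delta>0$, a uniform word in $W_{n,q}$ satisfies
\[Prob(|{\tt LIS}-\ell|\geq\delta)\leq
C\exp\left(-\frac{c\,\delta^{3/2}}{\sqrt{\ell+\delta}}\right).\]
Hence $E({\tt LIS})=\ell+O(n^{1/6})$, and the standard deviation
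$\sigma({\tt LIS})$ is $O(n^{1/6})$, uniformly in $q$. If
$\limsup q/\sqrt n<1$ as $n\to\infty$, then $\sigma({\tt LIS})\to0$. All of
this also holds for {\tt LDS}.
\end{Theorem}

In particular, \cite[Conjecture~1.10]{TY} is true.

\subsection{Remarks on Theorems~\ref{thm:main} and~\ref{thm:conj}}
The conjecture of \cite{TY} is a statement of convergence in probability, but
it is introduced by way of the {\bf typical shape}, a maximizer of
$\mu_{n,q}$. Theorem~\ref{thm:main} is strong enough to locate that shape too.

\begin{Corollary}\label{cor:mode}
If $\lambda$ maximizes $\mu_{n,q}$, then
$\max_u|h_\lambda(u)-h_{n,q}(u)|=O(\sqrt n/\log n)$. If
$q/\sqrt n\to k\in(0,\infty]$, its rescaled boundary converges to $\Lambda_k$
uniformly on $[\epsilon,\infty)$ for each $\epsilon>0$, and uniformly on
$[0,\infty)$ when $k\leq1$.
\end{Corollary}

Two points remain open. For $k>1$, we do not exclude that the maximizer,
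unlike a random shape, has a thin tail along an axis. Also,
Theorem~\ref{thm:clt} shows that the error in Theorem~\ref{thm:main} has order
at least $\sqrt{\log n}$, but we do not prove that $\log n$ is sharp.

\subsection{Further comparisons with the literature}
Theorem~\ref{thm:conj}(II) can be extracted from earlier work. By
\cite[Lemma~5.1]{TY}, the shape is $\delta_q$ exactly when the Hecke product
of $w$ is the longest permutation. In continuous time that product is the
\emph{oriented swap process}. Angel, Holroyd and Romik \cite[Theorem~1.5]{AHR}
showed that it is absorbed at time $(2+o(1))q$; see \cite{BGR} for the
fluctuations. Their finishing times for individual particles are asymptotic to
our $t_i$. To our knowledge, the limit shape was not known for any
$k>1/\sqrt2$. The case $\alpha>\frac12$ is recorded as a conjecture in
\cite{Yel}.

The nearest antecedent of Theorem~\ref{thm:greene} is due to Gavrilova and
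Petrov \cite{GP}. They realize a different family of Grothendieck measures as
cross-sections of Schur processes, and deduce a limit shape. Formula
(\ref{eqn:cutshape}) is a cross-section of the same kind, through the
{\tt RSK} shapes whose limits were found by Biane \cite{Biane}. The tableau
entries that we discard in Section~2 form the flagged tableaux of Lenart
\cite{Lenart}, so our bijection is a relative of \emph{uncrowding}
\cite{Buch}.

The first row in Theorem~\ref{thm:wishart} is the relation between random
words and the smallest Laguerre eigenvalue found by Tracy and Widom \cite{TW}.
Dualities between discrete and continuous ensembles, similar to our
Lemma~\ref{lemma:duality}, appear in \cite{Jshape,BO}.

For Wishart matrices of bounded aspect ratio, estimates like those of
Section~4 are known; see \cite{GT,Su,Dall}, and \cite{LR} for the extreme
eigenvalues. We need constants independent of both dimensions and of the
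position in the spectrum, so we give proofs. The methods are standard: loop
equations \cite{PS}, Pleijel's inversion formula \cite{Pleijel}, and
commutator bounds as in \cite{BD}. Theorem~\ref{thm:clt}, and no other result
here, relies on the central limit theorem of Su \cite{Su}.

\subsection{Summary and organization}
Section~2 is combinatorial and proves Theorem~\ref{thm:greene}. Section~3
deduces Theorem~\ref{thm:wishart}. Section~4 contains the estimates on Wishart
eigenvalues, which we apply in Section~5 to obtain the remaining results.

\section{Truncated insertion and the proof of Theorem~\ref{thm:greene}}

\subsection{Two known correspondences}
We use one fact about {\tt Hecke}; see \cite{BKSTY} and \cite[Section~2]{TY}.
It is a bijection from $W_{n,q}$ to the pairs $(P,Q)$ of a common shape, where
$P$ is increasing with entries at most $q$, and $Q$ is a standard set-valued
tableau with $n$ labels. The boxes of $Q$ that contain a label at most $m$
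form ${\tt Heckeshape}(w_1\cdots w_m)$.

A {\bf corner} of a diagram is a removable box. A standard set-valued tableau
is built in a unique way by placing $1,2,\ldots,n$ in turn, each one either in
a new box or in an existing corner.

Call a tableau {\bf row-strict} if its rows strictly increase and its columns
weakly increase. In {\bf dual insertion} $T\leftarrow x$, the number $x$
replaces the leftmost entry $\geq x$ of the first row, and that entry is
inserted in the next row in the same way. A number larger than every entry of
a row is appended to it, and the insertion ends. Let $P^*(w)$ be the result of
inserting $w$ into the empty tableau. Regarding equal letters as decreasing
from left to right turns this into Schensted insertion. We thus have the
following classical facts \cite[Section~7.14 and Appendix~1]{Stanley}:
\begin{itemize}
\item[(a)] Sending $(T,x)$ to $T\leftarrow x$ and its new box is a bijection
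onto the row-strict tableaux with a marked corner. The inverse is reverse
bumping.
\item[(b)] The entries at most $b$ of $P^*(w)$ form $P^*(w|_b)$.
\item[(c)] Row $i$ of $P^*(w)$ has length $I_i(w)-I_{i-1}(w)$.
\end{itemize}

\subsection{Description of {\tt cut}}
Given a row-strict tableau $T$, add $i-1$ to each entry of row $i$. The result
$T^+$ is increasing, and $T\mapsto T^+$ is a bijection from row-strict to
increasing tableaux. Denote its inverse by $U\mapsto U^-$. Let ${\tt cut}(T)$
be the increasing tableau formed by the entries of $T^+$ that are at most $q$.
By (b) and (c),
\[\mbox{the shape of ${\tt cut}(P^*(w))$ is ${\tt Cutshape}(w)$.}\]

\begin{Example}
For the word of Example~\ref{exa:cut},
\[P^*(w)=\begin{array}{ccc}1&2&3\\1&3\\2\end{array},\qquad
P^*(w)^+=\begin{array}{ccc}1&2&3\\2&4\\4\end{array},\qquad
{\tt cut}(P^*(w))=\begin{array}{ccc}1&2&3\\2\end{array}.\]
\end{Example}

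Let $U$ be an increasing tableau with entries at most $q$, and let
$1\leq x\leq q$. Define $U\Leftarrow x$ by offering $x$ to the first row. When
$y$ is offered to a row, there are three cases.
\begin{itemize}
\item[(A)] Every entry of the row is less than $y$. Append $y$ and stop, with
{\bf flag} $1$.
\item[(B)] The leftmost entry $\geq y$ equals $q$. Replace it by $y$ and stop,
with flag $0$.
\item[(C)] The leftmost entry $\geq y$ is $z<q$. Replace it by $y$, and offer
$z+1$ to the next row.
\end{itemize}
The last box written is the {\bf terminal box}.

\begin{Lemma}\label{lemma:commute}
For row-strict $T$ and $x\leq q$, we have
${\tt cut}(T\leftarrow x)={\tt cut}(T)\Leftarrow x$.
\end{Lemma}
\begin{proof}
In terms of $T^+$, dual insertion replaces the leftmost entry $z\geq y$ by $y$
and passes $z+1$ down. Once the number being passed exceeds $q$, all later
ones do too, and no entry at most $q$ is changed or created. While $y\leq q$,
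the cases $z<q$ and $z=q$ are (C) and (B). If $z>q$, or if there is no such
$z$, we are in case (A).
\end{proof}

Taking $T=U^-$ shows that $U\Leftarrow x$ is increasing. The terminal box is
one of its corners: it is new in case (A), and it held the largest possible
entry in case (B).

\begin{Proposition}\label{prop:step}
Let $V$ be an increasing tableau with entries at most $q$, let $\gamma$ be a
corner of $V$, and let $\epsilon\in\{0,1\}$. There is exactly one pair $(U,x)$
such that $U\Leftarrow x$ equals $V$, with terminal box $\gamma$ and flag
$\epsilon$.
\end{Proposition}
\begin{proof}
Suppose $\epsilon=1$. Nothing is discarded in such an insertion, so
$U^-\leftarrow x=V^-$, and uniqueness follows from (a). For existence, reverse
bump $V^-$ from $\gamma$, obtaining $(T,x)$ with $x\leq q$. Put $U_0=T^+$.
Reverse bumping moves entries up by one row, which lowers their shifted values
by $1$. Hence
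\begin{equation}\label{eqn:moved}
\mbox{each entry of $U_0$ is less than $q$, or equals the entry of $V$ in the
same box.}
\end{equation}
So $U_0$ has entries at most $q$. By Lemma~\ref{lemma:commute},
$U_0\Leftarrow x=V$, with new box $\gamma$.

Suppose $\epsilon=0$. If $(U,x')$ is a solution, then $U$ has $q$ in the box
$\gamma$. Deleting this entry does not affect the earlier steps, and changes
the last step from (B) to (A). So the deletion gives $U_0$, and $x'=x$. This
proves uniqueness. Conversely, the entries of $V$ immediately above and to the
left of $\gamma$ are less than $q$. By (\ref{eqn:moved}) the same holds in
$U_0$. We may therefore put $q$ in the box $\gamma$ of $U_0$, and this gives a
solution.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:greene}}
Insert $w_1,\ldots,w_n$ into the empty tableau using $\Leftarrow$, and record
$m$ in the terminal box of step $m$. By Proposition~\ref{prop:step} and
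induction, this is a bijection from $W_{n,q}$ to the same set of pairs $(P,Q)$
as for {\tt Hecke}. So for either algorithm, a given $Q$ of shape $\lambda$
occurs with probability $d^\lambda(q)/q^n$. For either algorithm, the shape
after $m$ steps consists of the boxes of $Q$ with a label at most $m$. For
$\Leftarrow$, this shape is ${\tt Cutshape}(w_1\cdots w_m)$, by
Lemma~\ref{lemma:commute}. \qed

\section{Wishart matrices and the proof of Theorem~\ref{thm:wishart}}

\subsection{Preliminaries}
Let $\nu$ be a measure on ${\mathbb R}$. Its $b$-point {\bf orthogonal
polynomial ensemble} is the probability measure proportional to
$\prod_{r<l}(x_r-x_l)^2\prod_r\nu(dx_r)$. We need two examples. The
{\bf Charlier ensemble} has $\nu(x)=e^{-t}t^x/x!$ on ${\mathbb Z}_{\geq0}$.
The {\bf Laguerre ensemble} has $\nu(dx)=x^{a-b}e^{-x}dx$ on $(0,\infty)$,
where $a\geq b$. The latter is the law of the eigenvalues $\xi^{a,b}_r$. Put
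\[M_{a,b}(t):=\#\{r:\xi^{a,b}_r\leq t\}.\]

Let $p_0,p_1,\ldots$ be the orthonormal polynomials of $\nu$. Let
$K(x,y)=\sum_{r<b}p_r(x)p_r(y)$ be the kernel of the projection onto
polynomials of degree less than $b$. The following facts are standard
\cite{Konig,HKPV}. The ensemble is determinantal with kernel $K$, and the
number of its points in a given set is distributed as a sum of independent
Bernoulli variables. For bounded complex $f$,
\begin{equation}\label{eqn:var}
\Var\sum_rf(x_r)=\frac12\iint|f(x)-f(y)|^2K(x,y)^2\,\nu(dx)\nu(dy),
\end{equation}
where $\Var\,Z=E|Z-EZ|^2$. The Christoffel-Darboux formula reads
\begin{equation}\label{eqn:CD}
(x-y)K(x,y)=c_b\big(p_b(x)p_{b-1}(y)-p_{b-1}(x)p_b(y)\big),
\end{equation}
with $c_b^2=bt$ in the Charlier case. Finally, for any two bases $(P_r)$ and
$(\tilde P_l)$ of the polynomials of degree less than $b$, Andr\'eief's
identity gives
\begin{equation}\label{eqn:andreief}
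E\prod_r(1+f(x_r))=\frac{\det\big(\int(1+f)P_r\tilde P_l\,d\nu\big)}
{\det\big(\int P_r\tilde P_l\,d\nu\big)}.
\end{equation}

\begin{Lemma}\label{lemma:duality}
Let $a\geq b\geq1$ and $t>0$. The number of points $\geq a$ in the $b$-point
Charlier ensemble has the same law as $M_{a,b}(t)$.
\end{Lemma}
\begin{proof}
For $0\leq r,l<b$, define
\[A_r(x,t)=\frac{e^{-t}t^{x-r}}{(x-r)!},\qquad
B_l(x,t)=[z^l]\,(1+z)^xe^{-tz},\]
with $A_r=0$ for $x<r$. Then $\partial_tA_r(x,t)=A_r(x-1,t)-A_r(x,t)$ and
$\partial_tB_l(x,t)=B_l(x,t)-B_l(x+1,t)$. So the $t$-derivative of the
following sum telescopes, and since the sum vanishes at $t=0$,
\[D_{rl}(t):=\sum_{x\geq a}A_r(x,t)B_l(x,t)=\int_0^tA_r(a-1,v)B_l(a,v)\,dv.\]
Also
\[\sum_{x\geq0}A_r(x,t)B_l(x,t)=[z^l](1+z)^r=\binom rl.\]
The terms with $x<a$ tend to $0$ as $t\to\infty$. Hence
$D_{rl}(\infty)=\binom rl$, and $\det D(\infty)=1$.

As functions of $x$, the $B_l$ are a basis of the polynomials of degree less
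than $b$, and the $A_r$ are the Charlier weight times such a basis. As
functions of $v$, the $B_l(a,v)$ are such a basis, and the $A_r(a-1,v)$ are
$v^{a-b}e^{-v}$ times such a basis. By (\ref{eqn:andreief}), for each of the
two counts $N$ in the lemma,
\[E(1+\gamma)^N=\det\big(D(\infty)+\gamma D(t)\big)\mbox{ \ for all $\gamma$.}
\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wishart}}
The measure $\mu_{n,q}$ is invariant under transposition, so we may assume
$j\leq i$. Put $a=q+1-j$ and $b=q+1-i$, so that $a\geq b\geq j$. By
Theorem~\ref{thm:greene}, we may replace $\lambda(t)$ by ${\tt Cutshape}(w)$,
where $w$ is the word received by time $t$.

The word $w|_b$ has Poisson length of mean $bt$, and independent uniform
letters. Let $\eta$ be the transpose of the shape of $P^*(w|_b)$. By (a), the
probability of $\eta$ is
\[e^{-bt}\,\frac{t^{|\eta|}}{|\eta|!}\,f^\eta\,s_\eta(1^b),\]
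where $f^\eta$ and $s_\eta(1^b)$ count standard tableaux, and semistandard
tableaux with entries at most $b$. Put $x_r=\eta_r+b-r$ for $1\leq r\leq b$.
The formulas of Frobenius and Weyl give
\[\frac{f^\eta}{|\eta|!}=\frac{\prod_{r<l}(x_r-x_l)}{\prod_rx_r!},\qquad
s_\eta(1^b)=\prod_{r<l}\frac{x_r-x_l}{l-r}.\]
So the $x_r$ form the Charlier ensemble, as observed in \cite{Jdiscrete}.

Now $(i,j)\in{\tt Cutshape}(w)$ if and only if $\eta_j\geq i$. This says that
$x_j\geq i+b-j=a$, that is, at least $j$ points are $\geq a$. By
Lemma~\ref{lemma:duality}, the probability is
$Prob(M_{a,b}(t)\geq j)=Prob(\xi_j^{a,b}\leq t)$. \qed

\section{Uniform estimates for Wishart eigenvalues}

Throughout this section $a\geq b$, and we write
\[m=a-b,\qquad s_\pm=\sqrt a\pm\sqrt b,\qquad
F_{a,b}(t)=\U_{\sqrt t}(a,b)-a.\]
Except in Lemma~\ref{lemma:discs}, $a$ and $b$ are positive integers.

\subsection{Two discs}

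\begin{Lemma}\label{lemma:discs}
Let $a\geq b>0$ and $s>0$.
\begin{itemize}
\item[(I)] $F_{a,b}(s^2)=\int_0^s\varrho(\sigma)\,d\sigma$, where $\varrho$
vanishes outside $[s_-,s_+]$, and on that interval
\[\varrho(\sigma)=\frac1{\pi\sigma}\sqrt{(\sigma^2-s_-^2)(s_+^2-\sigma^2)}.\]
\item[(II)] Each of $\partial_a\U_s$ and $\partial_b\U_s$ is the fraction of
the corresponding circle that lies outside the other disc. Their sum lies in
$[1,2]$. When the circles cross it equals $1+\omega/\pi$, with $\omega$ as in
Theorem~\ref{thm:clt}.
\item[(III)] For $0\leq u<q$, the function $y\mapsto\Phi_{n,q}(y+u,y)$ has
slope in $[-2,-1]$. Its unique zero $h$ satisfies $2h+u\leq q$.
\end{itemize}
\end{Lemma}
\begin{proof}
As the centers separate, the area of the union grows at a rate equal to the
length of the common chord. By Heron's formula for the triangle with sides
$\sqrt a,\sqrt b,\sigma$, this length is $\pi\varrho(\sigma)$. This gives (I).

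The derivative of the area with respect to a radius is the length of the
exposed arc, which is the first claim of (II). The sum is $1$ for nested discs
and $2$ for disjoint discs. Otherwise, let $\theta_1,\theta_2$ be the angles
of the above triangle at the centers. The sum is
$(1-\theta_1/\pi)+(1-\theta_2/\pi)=1+\omega/\pi$.

For (III), use (II) and the bounds $\max(a,b)\leq\U_s(a,b)\leq a+b$. They show
that the function is nonnegative at $y=0$ and nonpositive at $y=(q-u)/2$.
\end{proof}

By (I), $F_{a,b}$ is the distribution function of the Marchenko-Pastur law on
$[s_-^2,s_+^2]$, normalized to have mass $b$.

\subsection{The variance}

\begin{Lemma}\label{lemma:resolvent}
In either ensemble, if $z\in{\mathbb C}$ is at distance $d>0$ from the support
of $\nu$, then $\Var\sum_r(z-x_r)^{-1}\leq d^{-2}$.
\end{Lemma}
\begin{proof}
Let $f(x)=(z-x)^{-1}$. By (\ref{eqn:var}), the variance is half the squared
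Hilbert-Schmidt norm of the operator $fK-Kf$. Its kernel is
$f(x)f(y)(x-y)K(x,y)$, so by (\ref{eqn:CD}) it has rank at most $2$. Since
$fK-Kf=(1-K)fK-Kf(1-K)$ and $K$ is an orthogonal projection, its operator norm
is at most $\sup|f|=1/d$.
\end{proof}

\begin{Proposition}\label{prop:variance}
$\Var\,M_{a,b}(t)\leq26+25\log_4(1+bt)$.
\end{Proposition}
\begin{proof}
We work in the Charlier ensemble, by Lemma~\ref{lemma:duality}. Give the pair
$x<y$ the weight $K(x,y)^2\nu(x)\nu(y)$. By (\ref{eqn:var}), the variance is
the total weight of the pairs with $x<a\leq y$.

Consider those pairs with $\eta\leq y-x<2\eta$, and let
$f(x)=(a+\ii\eta-x)^{-1}$. For them $|f(x)-f(y)|\geq1/(5\eta)$. By
(\ref{eqn:var}) and Lemma~\ref{lemma:resolvent}, their total weight is at most
$25$. Apply this with $\eta=1,2,\ldots,2^{L-1}$, where
$L=\lceil\log_4(1+bt)\rceil$. By (\ref{eqn:CD}), the weighted sum of $(y-x)^2$
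over all pairs is $bt$. So the pairs with $y-x\geq2^L$ have total weight at
most $bt/4^L\leq1$.
\end{proof}

\subsection{The mean}

\begin{Proposition}\label{prop:mean}
For all $a\geq b\geq1$ and $t>0$, we have $|E\,M_{a,b}(t)-F_{a,b}(t)|\leq12$.
\end{Proposition}
\begin{proof}
Both functions of $t$ are nondecreasing with values in $[0,b]$. Also $F_{a,b}$
equals $0$ up to $s_-^2$, and equals $b$ from $s_+^2$ on. So it suffices to
treat $t=s^2$ with $s>0$ and $s_-\leq s\leq s_+$.

\emph{Step 1: the loop equation.} For $z\notin[0,\infty)$, let
$g=\sum_r(z-\xi_r)^{-1}$, $G=Eg$ and $V=E(g-G)^2$. Integration by parts
against the Laguerre density gives
\[E\sum_r\Bigg[\frac{z}{(z-\xi_r)^2}+\frac{\xi_r}{z-\xi_r}
\Bigg(\frac m{\xi_r}-1+\sum_{l\neq r}\frac2{\xi_r-\xi_l}\Bigg)\Bigg]=0.\]
After symmetrizing the double sum, this becomes
\begin{equation}\label{eqn:loop}
zG^2+(m-z)G+b=-zV.
\end{equation}
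The Marchenko-Pastur transform $G_0(z)=\int(z-x)^{-1}dF_{a,b}(x)$ satisfies
the same equation with $V=0$; see \cite{PS}.

Put $z=\zeta^2$, with $\zeta=s+\ii\eta$ and $\eta>0$. Then
$\G(\zeta):=2\zeta G(\zeta^2)$ equals $\int(\zeta-x)^{-1}\tau(dx)$, where
$\tau$ is the mean counting measure of the $2b$ points $\pm\sqrt{\xi_r}$.
Likewise $\G_0(\zeta):=2\zeta G_0(\zeta^2)$ is the transform of
$\tau_0(dx)=\varrho(|x|)\,dx$. Set
\[H=\G+\frac m\zeta-\zeta,\qquad H_0=\G_0+\frac m\zeta-\zeta.\]
Both have negative imaginary part, and $|\im\G_0|\leq|\im H_0|$. By
(\ref{eqn:loop}),
\begin{equation}\label{eqn:H}
H_0^2=\zeta^2-2(a+b)+\frac{m^2}{\zeta^2}
=\frac{(\zeta^2-s_-^2)(\zeta^2-s_+^2)}{\zeta^2},\qquad H^2=H_0^2-4zV.
\end{equation}
For $\sigma\geq0$ we have
$|z-\sigma^2|=|\zeta-\sigma||\zeta+\sigma|\geq\eta|\zeta|$. So
Lemma~\ref{lemma:resolvent} gives $|zV|\leq\eta^{-2}$. Since
$|H+H_0|\geq|\im H_0|$, we conclude that
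\begin{equation}\label{eqn:stab}
|\G-\G_0|=|H-H_0|\leq\frac4{\eta^2|\im H_0|}.
\end{equation}

\emph{Step 2: choosing a scale.} By (\ref{eqn:H}),
\[\re H_0^2=(s^2-\eta^2)\left(1+\frac{m^2}{|\zeta|^4}\right)-2(a+b)
\leq s^2+\frac{m^2}{s^2}-2(a+b)\leq0,\]
where the last inequality uses $s\in[s_-,s_+]$. Hence
$|\im H_0|^2\geq|H_0|^2/2$. Next,
\[|H_0|^2=\frac{|\zeta+s_-|}{|\zeta|}\cdot\frac{|\zeta-s_-|}{|\zeta|}\cdot
|\zeta-s_+|\cdot|\zeta+s_+|.\]
Since $0\leq s_-\leq s$, the first factor lies in $[1,2]$, and the other three
are nondecreasing in $\eta$. By continuity there is $\eta_0>0$ with
$\eta_0|H_0(s+\ii\eta_0)|=1$. For $\eta\geq\eta_0$ we get
$|H_0|^2\geq1/(2\eta_0^2)$, and so $|\im H_0|\geq1/(2\eta_0)$. Therefore, by
(\ref{eqn:stab}),
\begin{equation}\label{eqn:close}
|\G-\G_0|(s+\ii\eta)\leq\frac{8\eta_0}{\eta^2}\qquad(\eta\geq\eta_0).
\end{equation}
At $\zeta_0=s+\ii\eta_0$ we have $\eta_0|\im\G_0(\zeta_0)|\leq1$, and hence
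$\eta_0|\im\G(\zeta_0)|\leq9$.

\emph{Step 3: inversion.} For real $v\neq0$,
\[\frac\pi2\,{\rm sgn}\,v=\arctan v+\frac v{1+v^2}+R(v),\qquad
|R(v)|\leq\frac2{1+v^2}.\]
Substitute $v=(s-x)/\eta_0$ and integrate against $\tau-\tau_0$. The left side
gives $\pi(E\,M_{a,b}(t)-F_{a,b}(t))$. The first two terms on the right give
\[\int_{\eta_0}^\infty\re(\G-\G_0)(s+\ii\eta)\,d\eta
\mbox{ \ \ and \ \ }\eta_0\,\re(\G-\G_0)(\zeta_0).\]
Each has absolute value at most $8$, by (\ref{eqn:close}). The last term
contributes at most $2\eta_0(|\im\G(\zeta_0)|+|\im\G_0(\zeta_0)|)\leq20$.
Since $36/\pi<12$, we are done.
\end{proof}

\subsection{Outside the spectrum}

\begin{Proposition}\label{prop:outside}
Let $t_*>0$ lie outside $[s_-^2,s_+^2]$, and put
$\kappa=\sqrt{(t_*-s_-^2)(t_*-s_+^2)}$.
\begin{itemize}
\item[(I)] If $0<t\leq t_*<s_-^2$, then
$Prob(\xi_1^{a,b}\leq t)\leq12\,(t/t_*)^\kappa$.
\item[(II)] If $t\geq t_*>s_+^2$, then
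$Prob(\xi_b^{a,b}>t)\leq12\,(t_*/t)^{\kappa-1}$.
\end{itemize}
\end{Proposition}
\begin{proof}
The mean density of eigenvalues is $\rho=\sum_{r<b}y_r^2$, where
$y_r(x)=x^{m/2}e^{-x/2}p_r(x)$. In the variable $v=\log x$, Laguerre's
differential equation \cite[(5.1.2)]{Szego} reads
\[\frac{d^2y_r}{dv^2}=\frac14\big(x^2-2(2r+m+1)x+m^2\big)\,y_r.\]
Since $2r+m+1<a+b$, the coefficient is at least
$\frac14(x-s_-^2)(x-s_+^2)$. Let $J=(0,t_*]$ in case (I), and
$J=[t_*,\infty)$ in case (II). On $J$ the coefficient is at least
$\kappa^2/4$. Moreover, $y_r$ tends to $0$ at the open end of $J$; note that
$m\geq1$ in case (I).

Fix $x\in J$, and let $x'$ run from $x$ to that end. The two functions
\[\pm y_r(x')-|y_r(x)|\,e^{-\kappa|\log(x'/x)|/2}\]
start nonpositive and tend to $0$. Wherever one of them is positive, so is its
second derivative in $\log x'$. So neither has a positive maximum, and both
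are nonpositive. It follows that
$\rho(x')\leq e^{-\kappa|\log(x'/x)|}\rho(x)$.

Take $x'=xt/t_*$ and integrate over $x\in J$. By Proposition~\ref{prop:mean},
$\int_J\rho\leq12$. So the expected number of eigenvalues beyond $t$ is at
most $12(t/t_*)^{\kappa+1}$ in case (I), and at most $12(t_*/t)^{\kappa-1}$ in
case (II).
\end{proof}

\section{Proofs of the limit theorems}

We first remove the Poisson clock. Inserting a letter never deletes a box.
Also, a Poisson variable of integer mean $n$ is at least $n$ with probability
at least $\frac12$, and likewise at most $n$ \cite{Choi}. Hence if
${\mathcal E}$ is the event that a given box is present, or the event that it
is absent, then
\begin{equation}\label{eqn:depoisson}
\mu_{n,q}({\mathcal E})\leq2\,Prob\big(\lambda(n/q)\in{\mathcal E}\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $t=n/q$. Fix $0\leq u<q$ and let $h=h_{n,q}(u)$. Consider a box $(i,i+u)$
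of $\delta_q$, and let $a=q+1-i$, $b=a-u$ and $M=M_{a,b}(t)$. By
Theorem~\ref{thm:wishart}, the box lies in $\lambda(t)$ with probability
$Prob(M\geq i)$. Directly from the definitions,
\begin{equation}\label{eqn:FPhi}
F_{a,b}(t)=\Phi_{n,q}(i-1+u,\ i-1)+i-1.
\end{equation}
So Lemma~\ref{lemma:discs}(III) and Proposition~\ref{prop:mean} give
\[EM\leq h+12\mbox{ \ if $i-1\geq h$},\qquad
EM\geq h-12\mbox{ \ if $i-1\leq h$}.\]
Since $bt\leq n$, Proposition~\ref{prop:variance} gives
$\Var\,M\leq v:=C_1\log n$, with $C_1$ absolute. As $M$ is a sum of
independent Bernoulli variables, Bennett's inequality yields
\begin{equation}\label{eqn:bennett}
Prob\big(\pm(M-EM)\geq r/2\big)\leq(2ev/r)^{r/2}
\end{equation}
for either sign. Assume $r\geq24$, so that $r-12\geq r/2$.

If $h_\lambda(u)>h+r$, then $\lambda$ contains the box with
$i=\lfloor h+r\rfloor+1$. This is impossible unless the box lies in
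$\delta_q$. In that case $M\geq i$ implies $M-EM\geq r-12$.

If $h_\lambda(u)<h-r$, then $\lambda$ omits the box with
$i=\lceil h-r\rceil\geq1$. This box lies in $\delta_q$, because $i\leq h$ and
$2h+u\leq q$. Here $M\leq i-1$ implies $EM-M\geq r-12$.

By (\ref{eqn:depoisson}) and (\ref{eqn:bennett}),
\[Prob(|h_\lambda(u)-h|>r)\leq4(2ev/r)^{r/2}.\]
The same holds for $-u$, by transposition. For $|u|\geq\min(q,2n)$, both
$h_\lambda(u)$ and $h_{n,q}(u)$ vanish. Indeed $\lambda$ has at most $n$
boxes, and $\Phi_{n,q}(x,0)=0$ for $x\geq\ell$, where $\ell\leq2\sqrt n$. A
union bound now gives $16n(2ev/r)^{r/2}$. This is at most $(4ev/r)^{r/2}$ as
soon as $2^{r/2}\geq16n$. \qed

\subsection{Proofs of Theorems~\ref{thm:frozen} and~\ref{thm:lis}}

\begin{proof}[Proof of Theorem~\ref{thm:frozen}]
By Theorem~\ref{thm:wishart}, the box $(i,q+1-i)$ corresponds to the largest
eigenvalue for a matrix with $s_+^2=t_i$. Apply
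Proposition~\ref{prop:outside}(II) with $t_*=(t+t_i)/2$. We have
\[\kappa\geq\frac{t-t_i}2,\qquad\frac t{t_*}\leq2,\qquad
\log\frac t{t_*}\geq\frac{t-t_i}{2t}.\]
The result follows from (\ref{eqn:depoisson}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lis}]
Reversing the word exchanges {\tt LIS} and {\tt LDS}, and {\tt LIS} has the
law of $\lambda_1$. By (\ref{eqn:depoisson}), it suffices to prove the tail
bound for $\lambda_1(t)$ with $t=n/q$. If $t>q$, then $\ell=q$ and
$\lambda_1(q)\leq\lambda_1(t)\leq q$. So we may assume that $t=s^2$ with
$0<s\leq\sqrt q$, and that $\ell=s(2\sqrt q-s)$.

For an integer $0\leq m<q$, Theorem~\ref{thm:wishart} gives
\[Prob(\lambda_1(t)>m)=Prob(\xi_1^{q,q-m}\leq t).\]
Put $r=\sqrt q-s$ and $r'=\sqrt{q-m}$. Then
\[s_\pm=\sqrt q\pm r',\qquad s_\pm-s=r\pm r',\qquad r^2-r'^2=m-\ell,\qquad
r+r'\leq2\sqrt q.\]

\emph{Upper tail.} Let $m=\ell+d$ with $d>0$, so that $s<s_-$. Apply
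Proposition~\ref{prop:outside}(I) with $t_*=s_*^2$, where $s_*=(s+s_-)/2$. We
have
\[\kappa^2=(s_--s_*)(s_+-s_*)(s_-+s_*)(s_++s_*)\geq
\frac{r-r'}2\cdot\frac{r+r'}2\cdot2s_*\cdot\sqrt q=\frac{d\,s_*\sqrt q}2\]
and
\[\log\frac{t_*}t\geq\frac{2(s_*-s)}{s_*}=\frac{r-r'}{s_*}\geq
\frac d{2s_*\sqrt q}.\]
Since $s_*\sqrt q\leq s_-s_+=m$, it follows that
\begin{equation}\label{eqn:upper}
Prob(\lambda_1(t)>m)\leq12\exp\left(-\frac{d^{3/2}}{3\sqrt m}\right).
\end{equation}

\emph{Lower tail.} Let $m=\ell-d$ with $d>0$, so that $s_-<s<s_+$. For
$\sigma\in(s_-,s)$ we have $\sigma^2-s_-^2\geq(\sigma-s_-)\sigma$ and
$s_+^2-\sigma^2\geq(r+r')\sqrt q$. By Lemma~\ref{lemma:discs}(I),
\[F_{q,q-m}(t)\geq\frac1\pi\int_{s_-}^s
\sqrt{\frac{(\sigma-s_-)(r+r')\sqrt q}s}\,d\sigma
=\frac{2\,d^{3/2}}{3\pi(r+r')}\sqrt{\frac{\sqrt q}s}
\geq\frac{d^{3/2}}{3\pi\sqrt\ell},\]
where the last step uses $s\sqrt q\leq\ell$. A sum $M$ of independent
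Bernoulli variables vanishes with probability at most $e^{-EM}$. By
Proposition~\ref{prop:mean},
\begin{equation}\label{eqn:lower}
Prob(\lambda_1(t)\leq m)\leq e^{12}\exp\left(-\frac{d^{3/2}}{3\pi\sqrt\ell}\right).
\end{equation}

For $\delta\geq2$, take $m=\lceil\ell+\delta\rceil-1$ in (\ref{eqn:upper}) and
$m=\lfloor\ell-\delta\rfloor$ in (\ref{eqn:lower}). If $m$ is out of range,
the corresponding event is empty. This gives the tail bound, which is trivial
for $\delta<2$ once $C$ is large. Integrating it, we get
$E({\tt LIS}-\ell)^2\leq C\ell^{2/3}\leq Cn^{1/3}$.

Finally, if $\limsup q/\sqrt n<1$, then $t_1\leq(1-\epsilon)n/q$ for some
$\epsilon>0$ and all large $n$. By Theorem~\ref{thm:frozen},
$E({\tt LIS}-q)^2\leq48q^2e^{-\epsilon^2n/(4q)}$, which tends to $0$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:conj} and Corollary~\ref{cor:mode}}
For $k<\infty$ and $0\leq x,y\leq k/2$, put
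\[\phi_k(x,y)=\frac{\U_1(k^2-2kx,\ k^2-2ky)-k^2}{2k}.\]
By homogeneity of area,
\begin{equation}\label{eqn:scale}
\Phi_{n,q}(2\sqrt n\,x,\ 2\sqrt n\,y)=2\sqrt n\,\phi_{q/\sqrt n}(x,y).
\end{equation}
To let $k\to\infty$, place the center of the second disc at the origin and
that of the first at $(1,0)$. For bounded $x,y$, the boundary of the union has
polar radius $k+\max(\cos\theta-x,-y)+O(1/k)$. Hence $\phi_k$ converges
locally uniformly to
\[\phi_\infty(x,y):=\frac1{2\pi}\int_0^{2\pi}\max(\cos\theta-x,-y)\,d\theta.\]

\begin{Lemma}\label{lemma:curve}
For $0<k\leq\infty$, the set $\Lambda_k$ is the graph of a decreasing
bijection of $(0,\beta(k))$. For $x,y>0$ in its domain, $\phi_k(x,y)$ has the
sign of $\Lambda_k(x)-y$.
\end{Lemma}
\begin{proof}
If $x-y=\cos\theta$ with $0<\theta<\pi$, then
$\phi_\infty(x,y)=\frac1\pi(\sin\theta-\theta\cos\theta)-y$. If $|x-y|\geq1$,
then $\phi_\infty(x,y)=-\min(x,y)$. This settles $k=\infty$.

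Let $k<\infty$. The function $\phi_k$ is symmetric, and weakly decreasing in
each variable. We have $\phi_k(x,0)\geq0$, with strict inequality exactly when
$x<k/2$ and $\sqrt{k^2-2kx}+1>k$. This is the condition $x<\beta(k)$.

Suppose $\phi_k(x,y)=0$ with $x,y>0$. The union is then larger than either
disc, so neither disc contains the other. By Lemma~\ref{lemma:discs}(II), both
partial derivatives of $\phi_k$ are negative at $(x,y)$. So there is no other
such zero on the same vertical line, and $x,y<\beta(k)$. Conversely, if
$0<x<\beta(k)$, then $\phi_k(x,0)>0>\phi_k(x,k/2)$, so a zero exists. Thus
$\Lambda_k$ is the graph of a decreasing involution of $(0,\beta(k))$. The
claim about signs follows from monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
(I) Fix $x,y>0$ with $y\neq\Lambda_k(x)$. Let $i=\lfloor2\sqrt n\,y\rfloor+1$
and $j=\lfloor2\sqrt n\,x\rfloor+1$. We claim that, with probability tending
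to $1$, the box $(i,j)$ lies in $\lambda$ if and only if $y<\Lambda_k(x)$. If
$x+y>k/2$, the box is eventually outside $\delta_q$, and the claim is clear.
Otherwise (\ref{eqn:scale}) gives
\[\frac{\Phi_{n,q}(j-1,i-1)}{2\sqrt n}\to\phi_k(x,y)\neq0.\]
By Lemma~\ref{lemma:discs}(III), the difference $h_{n,q}(j-i)-\min(i,j)$ then
has order $\sqrt n$, and has the sign of $\phi_k(x,y)$. The claim follows from
Lemma~\ref{lemma:curve} and Theorem~\ref{thm:main}, with $r=\log^2n$.

So $f_\lambda(2\sqrt n\,x)/(2\sqrt n)\to\Lambda_k(x)$ in probability for each
$x>0$. For $x=0$ this is Theorem~\ref{thm:lis}. These functions are
nonnegative and nonincreasing, and the limit is continuous with compact
support. Hence the convergence is uniform.

(II) We have $t_i\leq2(q+1)$ for every $i$. So there is $\epsilon>0$ with
$t_i\leq(1-\epsilon)n/q$ for all $i$, once $n$ is large. By
Theorem~\ref{thm:frozen},
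$Prob(\lambda\neq\delta_q)\leq48q\,e^{-\epsilon^2n/(4q)}\to0$.

(III) The symmetry and the intercepts come from Lemma~\ref{lemma:curve}. On
the line $x+y=k/2$, the squared radii are $a=2ky$ and $b=2kx$, and $a+b=k^2$.
So $\phi_k\leq0$ there. For $x,y>0$, equality holds exactly when the discs do
not overlap, that is, when $2\sqrt{ab}\leq1-k^2$. This never happens if
$k\geq1$. If $k<1$, it is equivalent to $4k^2(x-y)^2\geq2k^2-1$.

Finally, let $1\leq k<\infty$. The rescaled Plancherel curve with intercepts
$\beta(k)$ passes through $(x,x)$, where $x=\beta(k)/\pi$. At this point both
squared radii equal $a=k^2-(2k-1)/\pi$, and
\[4a-1-(2k-1)^2=(4k-2)(1-2/\pi)>0.\]
By Lemma~\ref{lemma:discs}(I),
\[\U_1(a,a)=a+\frac1\pi\int_0^1\sqrt{4a-\sigma^2}\,d\sigma>
a+\frac{2k-1}\pi=k^2.\]
So this point is not on $\Lambda_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mode}]
There are at most $(n+1)e^{3\sqrt n}$ partitions of size at most $n$. So a
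maximizer has probability at least $e^{-(3+o(1))\sqrt n}$. With
$r=20\sqrt n/\log n$, the bound in Theorem~\ref{thm:main} is
$e^{-(5+o(1))\sqrt n}$. Hence for large $n$, a maximizer deviates from
$h_{n,q}$ by at most $r$. The proof of Theorem~\ref{thm:conj}(I) now gives
convergence at each $x>0$. If $k\leq1$, the bound $f_\lambda(0)\leq q$ and
monotonicity give convergence at $x=0$ as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}
We use the following theorem of Su \cite{Su}; see also
\cite[Introduction]{Dall}. Suppose that $a\geq b\to\infty$, that $a/b$
converges to a finite limit, and that $i/b$ converges to a point of $(0,1)$.
Write $F=F_{a,b}$, and define $\gamma_i$ by $F(\gamma_i)=i$. Then
\[\frac{F'(\gamma_i)\,(\xi^{a,b}_i-\gamma_i)}{\sqrt{(\log b)/(2\pi^2)}}\]
converges in distribution to a standard Gaussian $Z$. Near $\gamma_i$, the
derivative $F'$ has order $1$ and $F''=O(1/b)$. So the numerator may be
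replaced by $F(\xi_i^{a,b})-i$.

By transposition we may assume $u\geq0$. The discs at $(x,y)$ are not nested,
by the proof of Lemma~\ref{lemma:curve}. They overlap, since $x+y<k/2$. So the
circles cross. Let $h=h_{n,q}(u)$. By (\ref{eqn:scale}) and
Lemma~\ref{lemma:discs}(III), $h/(2\sqrt n)\to y$.

Fix $z\in{\mathbb R}$. Put $i=\lceil h+z\sqrt{\log n}\,\rceil$, $a=q+1-i$ and
$b=a-u$. Then $a/b$ converges and $i/b\to y/(k/2-x)\in(0,1)$, so Su's theorem
applies. Also $\log b\sim\frac12\log n$. Let
\[t^\pm=\frac{n\pm\sqrt n\,(\log n)^{1/4}}q.\]
By Chebyshev's inequality, with probability tending to $1$ the $n$-th letter
arrives between the times $t^-$ and $t^+$. By Theorem~\ref{thm:wishart},
$Prob(h_\lambda(u)\geq i)$ therefore lies, up to $o(1)$, between the two
numbers
\[Prob(\xi_i^{a,b}\leq t^\pm)=Prob\big(F(\xi_i^{a,b})-i\leq F(t^\pm)-i\big).\]
Now $t^\pm-n/q=O((\log n)^{1/4})$, and $F'=O(1)$ near $n/q$. By
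(\ref{eqn:FPhi}) and Lemma~\ref{lemma:discs}(II),
\[F(t^\pm)-i=-\left(1+\frac\omega\pi\right)z\sqrt{\log n}+o(\sqrt{\log n}).\]
Since $\sqrt{(\log b)/(2\pi^2)}\sim\sqrt{\log n}/(2\pi)$, both numbers tend to
$Prob(Z\geq2(\pi+\omega)z)$. \qed

\end{document}
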